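\documentclass[11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\lemref}[1]{\hyperref[#1]{Lemma \ref*{#1}}}
\newcommand{\thmref}[1]{\hyperref[#1]{Theorem \ref*{#1}}}
\newcommand{\propref}[1]{\hyperref[#1]{Proposition \ref*{#1}}}
\newcommand{\corref}[1]{\hyperref[#1]{Corollary \ref*{#1}}}
\newcommand{\Fp}{\mathbb{F}_p}

\numberwithin{equation}{section}

\begin{document}

\title{Virtual retraction in Demushkin groups via wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shusterman and Zalesskii that every finitely generated closed subgroup of a Demushkin group of rank greater than $2$ is a retract of an open subgroup.
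The proof treats all Demushkin groups at once, and uses neither their classification nor the dualizing module.
It also shows that a subgroup which is of small rank, and whose Frattini quotient embeds in that of the whole group, is a retract of a subgroup of index at most $p$.
\end{abstract}

\maketitle

\section{Introduction}

A subgroup $K$ of a group $G$ is a virtual retract if the identity map of $K$ extends to a homomorphism $U \to K$ on some finite index subgroup $U$ of $G$.
All finitely generated subgroups are virtual retracts in free groups (M. Hall \cite{Hall}), in surface groups (Scott \cite{Scott}), and in limit groups (Wilton \cite{W}).
General accounts of this property can be found in \cite{LR, Min}.
For free pro-$p$ groups the corresponding result is due to Lubotzky \cite{Lub} and Ribes \cite{Rib},
and the case of pro-$p$ surface groups was raised in \cite[Open Question 9.5.9]{RZ}.

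The natural setting for that question is the class of Demushkin groups.
A pro-$p$ group $G$ belongs to this class if its rank $d(G) = \dim H^1(G,\Fp)$ is finite, $\dim H^2(G,\Fp) = 1$, and the pairing
\begin{equation}
\cup \colon H^1(G,\Fp) \times H^1(G,\Fp) \to H^2(G,\Fp)
\end{equation}
is nondegenerate.
Shusterman and Zalesskii settled the question in \cite[Theorem 1.1]{SZ} by proving the following.

\begin{thm} \label{MainThm}
Let $K$ be a topologically finitely generated closed subgroup of a Demushkin group $G$ with $d(G) > 2$.
Then some open subgroup $U$ of $G$ contains $K$ and admits a continuous retraction onto $K$.
\end{thm}

For later work on subgroups and retracts of Demushkin groups see \cite{JS, Sou}.
The only proof of \thmref{MainThm} known to us is the original one, which builds on Sonn's paper \cite{Son}.
It brings the relation of an open subgroup to an exact normal form adapted to $K$.
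This requires symplectic bases over the rings $\mathbb{Z}_p/q\mathbb{Z}_p$,
a refinement of the classification of Demushkin groups extracted from Labute's proof in \cite{Lab},
and the dualizing module, which controls the torsion in the abelianizations of open subgroups.

Our purpose is to give a proof that needs none of these.
We look at the relation only modulo the third term of the lower $p$-central series, and we do not map to $K$ directly.
Instead we map to a group generated by elements of order $p$.
In such a group $p$-th powers are products of commutators, so torsion in the abelianization of $G$ is no obstacle, and we get the following extension theorem.

\begin{thm} \label{ExtThm}
Let $G$ be a pro-$p$ Demushkin group, let $k_1, \dots, k_t \in G$ be linearly independent modulo the Frattini subgroup $\Phi(G)$,
and let $P$ be a pro-$p$ group generated by $m$ elements of order $p$.
Suppose that
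\begin{equation} \label{RankHypEq}
d(G) \geq 2(t + m + 1).
\end{equation}
Then for all $u_1, \dots, u_t \in P$ there is a continuous homomorphism $\mu \colon G \to P$ with $\mu(k_i) = u_i$ for $1 \leq i \leq t$.
\end{thm}

Applying this to a subgroup $P$ of the wreath product $K \wr \mathbb{Z}/p\mathbb{Z}$ and reading off one coordinate, we obtain a retraction.

\begin{cor} \label{IndexCor}
Let $G$ be a pro-$p$ Demushkin group, and let $K$ be the closed subgroup generated by $t$ elements that are linearly independent modulo $\Phi(G)$.
If $d(G) \geq 4t+4$, then $K$ is a continuous retract of an open subgroup of index at most $p$ in $G$.
\end{cor}

\thmref{MainThm} follows by passing to an open subgroup.
Just two textbook facts about Demushkin groups enter the argument: the rank formula for open subgroups, and the description of the cup product in terms of the relation.
Both are stated in Section \ref{DemSec}.

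\section{Virtual retraction in Demushkin groups}

Several ingredients of this section are borrowed.
The reduction at the end of Section \ref{ProofSec} is also the first step of the proof in \cite{SZ}.
Successive approximation along a central series is the method of Demushkin, Serre and Labute (see \cite{Lab}), which we apply in the target group rather than in the free group.
A related lifting argument, for unipotent targets, is given by P\'al and Szab\'o in \cite{PS}.
Part (a) of \lemref{CommLem} is the standard step in Serre's proof that the derived group of a finitely generated pro-$p$ group is closed (see \cite[Proposition 1.19]{DDMS}).
Realizing elements as coordinates of commutators in a wreath product is a classical device (see \cite{NN}),
and wreath products are used to prove profinite subgroup theorems in \cite{RS}.

\subsection{Symplectic forms}

We need only one piece of linear algebra.

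\begin{lem} \label{FormLem}
Let $\omega$ be a nondegenerate skew-symmetric form on an $n$-dimensional $\Fp$-space $M$,
and let $W$ be a subspace of codimension at most $c$ on which $\omega$ is alternating.
If $n \geq 2c + 2m$, then there are $\alpha_1, \beta_1, \dots, \alpha_m, \beta_m \in W$ with
\begin{equation} \label{PairsEq}
\omega(\alpha_i, \beta_j) = \delta_{i,j}, \quad \omega(\alpha_i,\alpha_j) = \omega(\beta_i,\beta_j) = 0 \quad (1 \leq i,j \leq m).
\end{equation}
Their span $H$ has dimension $2m$, and $M = H^\bot \oplus H$.
\end{lem}

\begin{proof}
The radical of $\omega|_W$ lies in $W^\bot$, whose dimension is at most $c$.
So $\omega|_W$ has rank at least $n - 2c \geq 2m$, and the normal form of an alternating form gives \eqref{PairsEq}.
The last assertion holds because the matrix of $\omega$ on these $2m$ vectors is invertible.
\end{proof}

\subsection{Pro-$p$ groups}

\subsubsection{Generalities}

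From now on subgroups are closed, homomorphisms are continuous, and generation is topological.
We write $a^b = b^{-1}ab$ and $[a,b] = a^{-1}a^b$.
For a free pro-$p$ group $F$ we put
\begin{equation}
F_1 = F, \quad F_2 = F^p[F,F] = \Phi(F), \quad F_3 = F_2^p[F_2,F].
\end{equation}

Let $P$ be a pro-$p$ group generated by elements $g_1, \dots, g_m$ of order $p$.
For this group we use the ordinary lower central series $P_1 = P$, $P_{j+1} = [P_j,P]$.
Recall that $[P_i,P_j] \leq P_{i+j}$ and that $\bigcap_j P_j = \{1\}$.

\begin{lem} \label{CommLem}
The following hold for every $j \geq 1$.
\begin{enumerate}
\item[(a)] Every element of $P_{j+1}$ is congruent modulo $P_{j+2}$ to a product $[g_1,z_1] \cdots [g_m,z_m]$ with $z_1, \dots, z_m \in P_j$.
\item[(b)] The group $P_j/P_{j+1}$ is killed by $p$.
\item[(c)] If two homomorphisms $f,f' \colon F \to P$ agree modulo $P_j$, then their restrictions to $F_3$ agree modulo $P_{j+2}$.
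\end{enumerate}
\end{lem}

\begin{proof}
The commutator induces a biadditive map
\begin{equation}
P/P_2 \times P_j/P_{j+1} \to P_{j+1}/P_{j+2}
\end{equation}
whose values generate the target.
As the $g_i$ generate $P/P_2$, the map $(z_1, \dots, z_m) \mapsto \prod_i [g_i,z_i]$ is a homomorphism from the direct product of $m$ copies of $P_j/P_{j+1}$ onto $P_{j+1}/P_{j+2}$.
This proves (a). Since $P/P_2$ is killed by $p$, it also proves (b), by induction on $j$.

By (b), $f(F_i) \leq P_i$.
For (c), let $i \in \{1,2\}$ and suppose that $f,f'$ agree on $F_i$ modulo $P_{i+j-1}$, as they do for $i=1$.
It suffices to show that they agree on $F_{i+1}$ modulo $P_{i+j}$.
Given $v \in F_i$ and $x \in F$, write
\begin{equation}
f'(v) = f(v)c, \quad f'(x) = f(x)c', \qquad c \in P_{i+j-1}, \ c' \in P_j.
\end{equation}
Modulo $P_{i+j}$, the element $c$ is central and has trivial $p$-th power by (b), while $c'$ commutes with $f(v)^{f(x)} \in P_i$.
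Therefore
\begin{equation}
f'(v^p) \equiv f(v^p), \quad f'([v,x]) \equiv f([v,x]) \mod P_{i+j},
\end{equation}
and the elements $v^p$ and $[v,x]$ generate $F_{i+1}$.
\end{proof}

\subsubsection{Demushkin groups} \label{DemSec}

Let $G$ be a pro-$p$ Demushkin group of rank $n > 2$.
The first fact we quote (see \cite[I, \S 4.5]{Ser} or \cite[Theorem 3.9.15]{NSW}) is that every open subgroup $U$ of $G$ is a Demushkin group, with
\begin{equation} \label{RankEq}
d(U) - 2 = [G:U]\big(d(G)-2\big).
\end{equation}

To state the second, write $G$ as the quotient of a free pro-$p$ group $F$ of rank $n$ by the normal closure of an element $r \in F_2$,
and choose $s \in F$ with $r \equiv s^p \bmod [F,F]$.
The space $M = H^1(G,\Fp)$ is dual to $V = G/\Phi(G) = F/F_2$.
There is an identification of $H^2(G,\Fp)$ with $\Fp$ such that for every basis $x_1, \dots, x_n$ of $F$, with dual basis $\chi_1, \dots, \chi_n$ of $M$, we have
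\begin{equation} \label{RelEq}
r \equiv \prod_{i} x_i^{p\chi_i(s)} \prod_{i<j} [x_i,x_j]^{\chi_i \cup \chi_j} \mod F_3,
\end{equation}
and for every $\chi \in M$ we have
\begin{equation} \label{SquareEq}
\chi \cup \chi = \binom{p}{2}\chi(s).
\end{equation}
This is \cite[Proposition 3]{Lab} or \cite[Proposition 3.9.13]{NSW}, read modulo $p$.
It is valid for any finitely generated one-relator pro-$p$ group.

\begin{prop} \label{BasisProp}
Let $k_1, \dots, k_t \in G$ be linearly independent modulo $\Phi(G)$, and suppose that $n \geq 2(t+m+1)$.
Then $F$ has a basis
\begin{equation} \label{BasisEq}
x_1, \dots, x_\ell, a_1, b_1, \dots, a_m, b_m
\end{equation}
such that $x_i$ maps to $k_i$ for $1 \leq i \leq t$, and
\begin{equation} \label{HandlesEq}
r = w\,[a_1,b_1] \cdots [a_m,b_m]\,h, \qquad w \in \langle x_1, \dots, x_\ell \rangle, \ h \in F_3.
\end{equation}
\end{prop}

\begin{proof}
Let $W \leq M$ consist of the characters that vanish on $k_1, \dots, k_t$ and on $s$.
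Its codimension is at most $t+1$, and the cup product is alternating on it by \eqref{SquareEq}.
Take $\alpha_1, \beta_1, \dots, \alpha_m, \beta_m \in W$, with span $H$, as in \lemref{FormLem}.

The subspace $V_0$ of $V$ annihilated by $H$ contains the images of the $k_i$.
So we can choose $x_1, \dots, x_\ell \in F$ that represent a basis of $V_0$, with $x_i$ mapping to $k_i$ for $i \leq t$.
Since $M = H^\bot \oplus H$, restriction identifies $H^\bot$ with the dual of $V_0$.
Let $\chi_1, \dots, \chi_\ell \in H^\bot$ be dual to $x_1, \dots, x_\ell$.
Then
\begin{equation}
\chi_1, \dots, \chi_\ell, \alpha_1, \beta_1, \dots, \alpha_m, \beta_m
\end{equation}
is a basis of $M$, and the $x_i$ represent the first $\ell$ vectors of its dual basis.
Lifting the remaining vectors to $F$ we get a basis \eqref{BasisEq} of $F$.

Apply \eqref{RelEq} to this basis.
No $p$-th power of $a_i$ or $b_i$ occurs, because $\alpha_i(s) = \beta_i(s) = 0$.
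By \eqref{PairsEq} and the orthogonality of $H^\bot$ to $H$, the only commutator involving $a_i$ or $b_i$ is $[a_i,b_i]$, and its exponent is $1$.
As $F_2/F_3$ is abelian, \eqref{HandlesEq} follows.
\end{proof}

We can now prove \thmref{ExtThm}.

\begin{proof}
Let $g_1, \dots, g_m$ be generators of $P$ of order $p$, and take the basis of $F$ given by \propref{BasisProp}.
For a tuple $y = (y_1, \dots, y_m)$ of elements of $P$, define $f_y \colon F \to P$ by
\begin{equation}
x_i \mapsto u_i \ \ (i \leq t), \qquad x_i \mapsto 1 \ \ (i > t), \qquad a_i \mapsto g_i, \qquad b_i \mapsto y_i.
\end{equation}
If $f_y(r) = 1$ for some $y$, then $f_y$ induces the required homomorphism $\mu$.
The sets
\begin{equation}
Y_j = \{y : f_y(r) \in P_{j+1}\} \quad (j \geq 1)
\end{equation}
are closed and nested, so by compactness it is enough to show that each of them is nonempty.
Every tuple lies in $Y_1$, since $r \in F_2$ and $P/P_2$ is killed by $p$.

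Let $y \in Y_j$, let $z_1, \dots, z_m \in P_j$, and put $y' = (y_1z_1, \dots, y_mz_m)$.
We compare $f_{y'}$ with $f_y$ on the factors in \eqref{HandlesEq}.
The two maps coincide on $w$.
They agree modulo $P_j$, so by \lemref{CommLem} (c) they agree on $h$ modulo $P_{j+2}$.
Finally, as $[P_2,P_j] \leq P_{j+2}$, we have
\begin{equation}
[g_i,y_iz_i] = [g_i,z_i][g_i,y_i]^{z_i} \equiv [g_i,z_i][g_i,y_i] \mod P_{j+2},
\end{equation}
and $[g_i,z_i] \in P_{j+1}$ is central modulo $P_{j+2}$.
Altogether,
\begin{equation}
f_{y'}(r) \equiv f_y(r)\,[g_1,z_1] \cdots [g_m,z_m] \mod P_{j+2}.
\end{equation}
Since $f_y(r) \in P_{j+1}$, \lemref{CommLem} (a) lets us choose the $z_i$ so that the right hand side is trivial modulo $P_{j+2}$.
Then $y' \in Y_{j+1}$.
\end{proof}

\subsection{The proof of \thmref{MainThm}} \label{ProofSec}

We first deduce \corref{IndexCor}.

\begin{proof}
Let $k_1, \dots, k_t$ be the given generators of $K$, and let $B$ be the direct product of $p$ copies of $K$.
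Form the pro-$p$ group $B \rtimes \langle \sigma \rangle$, where $\sigma$ has order $p$ and
\begin{equation}
\sigma(c_1, \dots, c_p)\sigma^{-1} = (c_p, c_1, \dots, c_{p-1}).
\end{equation}
Put $e_i = (k_i,1,\dots,1) \in B$, and let $P$ be the subgroup generated by $\sigma$ and its conjugates $e_i \sigma e_i^{-1}$ for $1 \leq i \leq t$.
These are $m = t+1$ elements of order $p$, and $P$ contains
\begin{equation} \label{UDefEq}
u_i = (e_i \sigma e_i^{-1})\sigma^{-1} = (k_i, k_i^{-1}, 1, \dots, 1).
\end{equation}
As $d(G) \geq 4t+4 = 2(t+m+1)$, \thmref{ExtThm} gives a homomorphism $\mu \colon G \to P$ with $\mu(k_i) = u_i$ for all $i$.

The subgroup $U = \mu^{-1}(P \cap B)$ is open of index at most $p$ in $G$, and it contains $K$.
Let $\tau \colon U \to K$ be $\mu$ followed by the projection of $B$ onto its first coordinate.
By \eqref{UDefEq} we have $\tau(k_i) = k_i$ for all $i$, so $\tau$ is the identity on $K$.
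\end{proof}

Now let $G$ and $K$ be as in \thmref{MainThm}.
If $K$ is open we take $U = K$, so assume that its index is infinite.
Let $k_1, \dots, k_t$ be elements of $K$ that represent a basis of $K/\Phi(K)$. They generate $K$.
Since $\Phi(K)$ is open in $K$ and $[G:K] = \infty$, every sufficiently small open normal subgroup $N$ of $G$ satisfies
\begin{equation} \label{NEq}
K \cap N \leq \Phi(K), \qquad [G : KN] \geq 4t+2.
\end{equation}
Fix such an $N$ and put $G_0 = KN$.
The homomorphism
\begin{equation}
G_0 \to G_0/N \cong K/(K \cap N) \to K/\Phi(K)
\end{equation}
kills $\Phi(G_0)$ and sends $k_1, \dots, k_t$ to a basis, so these elements are linearly independent modulo $\Phi(G_0)$.
Moreover, $G_0$ is a Demushkin group and
\begin{equation}
d(G_0) \stackrel{\ref{RankEq}}{\geq} [G:G_0] + 2 \stackrel{\ref{NEq}}{\geq} 4t+4.
\end{equation}
By \corref{IndexCor}, $K$ is a retract of an open subgroup of $G_0$.
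This proves \thmref{MainThm}. \qed

\subsection{Sharpness of the index}

The subgroup of index at most $p$ in \corref{IndexCor} cannot always be taken to be $G$, however large the rank is.
For even $n \geq 8$, consider the Demushkin group
\begin{equation}
G = \langle x_1, \dots, x_n \ | \ x_1^p[x_1,x_2] \cdots [x_{n-1},x_n] = 1 \rangle
\end{equation}
and its subgroup $K = \langle x_1 \rangle \cong \mathbb{Z}_p$.
A retraction $G \to K$ would factor through the abelianization of $G$, in which $x_1$ has order $p$, so none exists.
The same example, with $P = \mathbb{Z}_p$, shows that \thmref{ExtThm} fails if the generators of $P$ are allowed to have arbitrary order.

\begin{thebibliography}{99}

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann, D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{Hall} M. Hall, \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. 67 (1949), 421--432.

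\bibitem{JS} A. Jaikin-Zapirain, M. Shusterman, \emph{The Hanna Neumann conjecture for Demushkin groups}, Adv. Math. 349 (2019), 1--28.

\bibitem{Lab} J. Labute, \emph{Classification of Demushkin groups}, Canad. J. Math. 19 (1967), 106--132.

\bibitem{LR} D. D. Long, A. W. Reid, \emph{Subgroup separability and virtual retractions of groups}, Topology 47 (2008), 137--159.

\bibitem{Lub} A. Lubotzky, \emph{Combinatorial group theory for pro-$p$ groups}, J. Pure Appl. Algebra 25 (1982), 311--325.

\bibitem{Min} A. Minasyan, \emph{Virtual retraction properties in groups}, arXiv:1810.02654.

\bibitem{NSW} J. Neukirch, A. Schmidt, K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem{NN} B. H. Neumann, H. Neumann, \emph{Embedding theorems for groups}, J. London Math. Soc. 34 (1959), 465--479.

\bibitem{PS} A. P\'al, E. Szab\'o, \emph{The strong Massey vanishing conjecture for fields with virtual cohomological dimension at most $1$}, arXiv:1811.06192.

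\bibitem{Rib} L. Ribes, \emph{Virtually free factors of pro-$p$ groups}, Israel J. Math. 74 (1991), 337--346.

\bibitem{RS} L. Ribes, B. Steinberg, \emph{A wreath product approach to classical subgroup theorems}, Enseign. Math. 56 (2010), 49--72.

\bibitem{RZ} L. Ribes, P. Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem{Scott} P. Scott, \emph{Subgroups of surface groups are almost geometric}, J. London Math. Soc. 17 (1978), 555--565.

\bibitem{Ser} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{SZ} M. Shusterman, P. Zalesskii, \emph{Virtual retraction and Howson's theorem in pro-$p$ groups}, Trans. Amer. Math. Soc. 373 (2020), 1501--1527; arXiv:1705.09096.

\bibitem{Son} J. Sonn, \emph{Epimorphisms of Demushkin groups}, Israel J. Math. 17 (1974), 176--190.

\bibitem{Sou} H. Souza, \emph{Inertia of retracts in Demushkin groups}, arXiv:2111.03060.

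\bibitem{W} H. Wilton, \emph{Hall's theorem for limit groups}, Geom. Funct. Anal. 18 (2008), 271--303.

\end{thebibliography}

\end{document}
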